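\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact far field of localized solutions in channel flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Channel flow supports solutions localized in the streamwise direction alone and solutions localized in both directions parallel to the walls. We derive the asymptotics of both types from the full Navier-Stokes equation, assuming neither a small amplitude nor any rate of decay. Below the critical Reynolds number, spanwise uniform solutions are exponentially localized. Doubly localized ones, whether periodic or chaotic, are instead surrounded by a dipolar flow that decays as the inverse square of the distance. The mean streamwise strength of this dipole is given exactly by the enstrophy of the disturbance, so it cannot vanish. We also show that no sustained disturbance of plane Poiseuille flow is exponentially localized in both directions, at any Reynolds number.
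\end{abstract}

\maketitle

Solutions of the Navier-Stokes equation with simple time dependence are now a standard tool in the study of transitional shear flows \cite{nagata,waleffe}. The early examples were computed in small periodic boxes. Larger boxes revealed solutions localized in the spanwise direction \cite{schneider}, the streamwise direction \cite{avila,mellibovsky}, or both \cite{brand,zammert14}. The rate at which such a solution approaches laminar flow decides how large a domain is needed to compute it and how far its influence on other structures extends.

For solutions localized in one direction, the observed tails are accounted for by linear modes with a complex wavenumber \cite{gibson,zammert16,ritter}. In particular, Barnett, Gurevich, and Grigoriev \cite{barnett} assumed an exponential form for the tails of modulated Tollmien-Schlichting waves (MTSW), obtained the exponents from the Orr-Sommerfeld equation, and found close agreement with numerical solutions. They proposed that the same construction, with two complex wavenumbers, describes doubly localized solutions.

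There is evidence, however, that doubly localized flows behave differently. Zammert and Eckhardt \cite{zammert14} fitted the spanwise tail of a periodic orbit by $z^{-2}$, and Wang {\it et al.} \cite{wang} obtained algebraic decay in a simplified model of Couette flow. The work closest to ours is that of Kashyap, Duguet, and Chantry \cite{kashyap}. They measured $r^{-2}$ decay around turbulent spots in Poiseuille flow and $r^{-3}$ decay in Couette flow, and explained both by postulating a multipole expansion of the depth-averaged velocity.

Rigorous results are available for the Stokes flow due to a point force \cite{liron}, for steady flows at rest at infinity \cite{pileckas}, and for steady forced flows near Poiseuille flow with a small flux, where decay with an unspecified algebraic exponent was recently proved \cite{li}. None of these regimes contains self-sustained solutions. To our knowledge, neither the expansion nor its amplitude has been derived at transitional Reynolds numbers, and it was not known whether the algebraic tail can be absent for special solutions. The purpose of this paper is to answer these questions.

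Consider an incompressible fluid between no-slip walls at $y=\pm1$, unbounded in ${\bf r}=(x,z)$. Let $\nu=Re^{-1}$ and $U=1-y^2$, and write the velocity as $U{\bf e}_x+{\bf u}$ with ${\bf u}=(u,v,w)$. The subscript $h$ will denote the $(x,z)$ components. With $\mathcal S=\partial_t+U\partial_x-\nu\nabla^2$, we have $\nabla\cdot{\bf u}=0$ and
\begin{align}\label{nse}
\mathcal S{\bf u}+U'v\,{\bf e}_x+\nabla p={\bf f}\equiv{\bf F}-({\bf u}\cdot\nabla){\bf u},
\end{align}
where ${\bf F}$ is an external force. Eliminating the pressure gives the Orr-Sommerfeld and Squire equations for $v$ and $\eta=\partial_zu-\partial_xw$, with the nonlinearity retained:
\begin{align}
\mathcal Lv\equiv\mathcal S\nabla^2v-U''\partial_xv&=\nabla_h\cdot(\nabla_hf_y-\partial_y{\bf f}_h),\label{ose}\\
\mathcal S\eta&=\partial_z(f_x-U'v)-\partial_xf_z.\label{sqe}
\end{align}
At the walls $v=\partial_yv=\eta=0$. On fields proportional to $e^{i{\bf k}\cdot{\bf r}+\lambda t}$, with ${\bf k}=(\alpha,\beta)$, both $\mathcal L$ and $\mathcal S$ become operators in $y$ alone.

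We consider smooth flows for which ${\bf u}$ and each of its derivatives are bounded. A flow is called localized if there is a path ${\bf X}(t)$ with bounded velocity such that ${\bf u}\to0$, uniformly in $y$ and $t$, as $\rho=1+|{\bf r}-{\bf X}(t)|\to\infty$. Three classes will be treated together.

(a) Unforced flows defined for all $t$, with arbitrary time dependence, at $Re<Re_c$. Here $Re_c\approx5772.22$ \cite{orszag} is the lowest Reynolds number with a neutral two-dimensional mode.

(b) Unforced flows with period $T$ in a frame ${\bf X}={\bf c}t$, at any $Re$, provided that $\lambda=i(2\pi n/T-{\bf c}\cdot{\bf k})$ is not an Orr-Sommerfeld eigenvalue for any real ${\bf k}$ and integer $n$.

(c) Spots generated from laminar flow by a smooth force with compact support in $t>0$, at any $Re$, on a finite time interval $t\le t_0$ (with ${\bf X}=0$).

Let $\langle\cdot\rangle$ denote the time average in the frame following ${\bf X}$. For aperiodic flows it is the limit along a sequence of increasingly long intervals, which can be chosen by compactness so that the averages converge. Define
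\begin{align}\label{ZS}
Z=\Big\langle\int|\nabla{\bf u}|^2d^3x\Big\rangle,\quad S=\frac2\nu\Big\langle\int yvw\,d^3x\Big\rangle .
\end{align}
The mean enstrophy $Z$ is positive for every nonlaminar periodic solution. By the Poincar\'e inequality, it is also positive for every flow whose energy stays away from zero. Finally, let $W=u-iw$ and $\zeta=(x-X_x)+i(z-X_z)$. We will prove the following three statements.

(i) A spanwise uniform flow ($w=0$, $\rho=1+|x-X_x|$) of class (a) or (b) is exponentially localized. In class (b), let $s$ be the supremum of the rates at which one of the two tails decays. If $s<\pi/2$, that tail is a nonzero finite sum of Orr-Sommerfeld modes with $\lambda=2\pi in/T-ic_x\alpha$ and $|\Im\alpha|=s$, plus a remainder that decays at a larger rate. At multiple roots the modes acquire polynomial factors.

(ii) A doubly localized flow of class (a), (b), or (c) satisfies, for every $\epsilon>0$,
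\begin{align}\label{far}
W=\frac{M(y,t)}{2\pi\zeta^2}+O(\rho^{-3}),\quad v=O(\rho^{-6+\epsilon}),
\end{align}
where $M$ is determined by the plane-integrated Reynolds stress through \eqref{MN} below. In classes (a) and (b),
\begin{align}\label{law}
\langle u-iw\rangle=-\frac{3(1-y^2)}{16\pi}\,\frac{Z+iS}{\zeta^2}+O(\rho^{-3}).
\end{align}

(iii) At any $Re$, with no assumption on the spectrum, an unforced flow defined for all $t$ with ${\bf u}=O(\rho^{-1-\epsilon})$ for some $\epsilon>0$ satisfies
\begin{align}\label{lower}
\liminf_{L\to\infty}\ \sup_{L\le|\zeta|\le2L}|\zeta|^2|{\bf u}_h|\ge\frac{|Z+iS|}{8\pi},
\end{align}
where the supremum includes $y$ and $t$. Hence a flow with $Z>0$ cannot be $o(\rho^{-2})$.

We begin with the linear operators. Throughout, $C$ and $c_0$ are positive constants that may depend on $Re$ and on the flow. Let ${\bf k}$ be complex with $|\Im{\bf k}|\le s_0<\pi/2$, let $\Re\lambda$ be bounded below, and set $m^2=1+|\Re{\bf k}|^2$. With $\|\cdot\|$ the $L^2$ norm in $y$, define
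\begin{align*}
\|\phi\|_j^2=\sum_{l=0}^jm^{2(j-l)}\|\partial_y^l\phi\|^2
\end{align*}
and $\|\phi\|_*^2=\|\phi\|_2^2+|\lambda|\,\|\phi\|_1^2$. If $\phi=\phi'=0$ at the walls, integration by parts gives
\begin{align*}
-\int\bar\phi\,\mathcal L\phi\,dy&=\lambda B+\nu D+O(m\|\phi\|_1^2),\\
B&=\|\phi'\|^2+(\alpha^2+\beta^2)\|\phi\|^2,\\
D&=\|\phi''\|^2+2|\Re{\bf k}|^2\|\phi'\|^2+|\Re{\bf k}|^4\|\phi\|^2.
\end{align*}
A negative real part of $\lambda$ can be moved into the error term. Since $\|\phi'\|\ge(\pi/2)\|\phi\|$, both $\Re B$ and $|B|$ are comparable to $\|\phi\|_1^2$, while $D$ is comparable to $\|\phi\|_2^2$. The argument of $\lambda B$ therefore stays away from $\pm\pi$, so this term cannot cancel $\nu D$, and
\begin{align}\label{coer}
\Big|\int\bar\phi\,\mathcal L\phi\,dy\Big|\ge c_0\|\phi\|_*^2-Cm\|\phi\|_1^2 .
\end{align}
Because $\|\phi\|_*^2\ge(m^2+|\lambda|)\|\phi\|_1^2$, the Lax-Milgram lemma shows that $\mathcal L$ is uniformly invertible once $m^2+|\lambda|$ is large. For the remaining bounded set of parameters, $\mathcal L$ is an analytic family of Fredholm operators of index zero, invertible except at eigenvalues.

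We need real ${\bf k}$ together with imaginary $\lambda$ in class (a), the listed values of $\lambda$ in class (b), and $\Re\lambda\ge\Lambda$ with $\Lambda$ large in class (c). None of these sets contains an eigenvalue. For (b) this is the hypothesis, and for (c) it follows from \eqref{coer}. For (a), Squire's transformation \cite{squire} maps a neutral mode with $\alpha\ne0$ to a two-dimensional one at $Re|\alpha|/|{\bf k}|<Re_c$, while modes with $\alpha=0$ obey $\lambda B+\nu D=0$ and are damped. In particular, all unforced relative periodic orbits below $Re_c$ belong to class (b).

By compactness, $\mathcal L^{-1}$ remains analytic and uniformly bounded in a complex neighborhood of each set, of some width $\delta>0$. For small $\delta$ we also have $\Re\int\bar\phi\,\mathcal S\phi\,dy\ge c_0\|\phi\|_1^2$ there, for any $\phi$ vanishing at the walls. Hence
\begin{align}\label{res}
\|\mathcal L^{-1}(h_0+\partial_yh_1)\|_2&\le C(m^{-2}\|h_0\|+m^{-1}\|h_1\|),\nonumber\\
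\|\mathcal S^{-1}h_0\|&\le Cm^{-2}\|h_0\|.
\end{align}
These analytic symbols act on tempered distributions, so they can be used to solve \eqref{ose} and \eqref{sqe} for bounded flows. In class (c) we first multiply by $e^{-\Lambda t}$. The bounds in the half-plane make the operators causal, so times after $t_0$ play no role.

To turn \eqref{res} into local estimates, divide the $(x,z,t)$ space into unit cubes labeled by $j=(j_h,j_t)$. In classes (b) and (c) we use unit squares, comoving in (b), times the whole period or time interval, and drop $j_t$. Let $[h]_j$ be the $L^2$ norm of $h$ over such a cell and over $y$. Suppose that $h$ is obtained from ${\bf f}$ by a symbol that is bounded and analytic in the neighborhood above. By Plancherel's theorem the operator is then bounded in $L^2$ with any exponential weight of slope at most $\delta$. Directing the slope from one cell to another and summing over the sources gives
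\begin{align}\label{cell}
[h]_j\le C\sum_le^{-\delta|j-l|}[{\bf f}]_l .
\end{align}

Cell norms also control pointwise values. If all derivatives of $h$ are bounded, the Gagliardo-Nirenberg inequality bounds each of them on a cell by $C_\theta[h]_j^{1-\theta}$, for arbitrarily small $\theta>0$. We write $h\prec\rho^{-a}$ if $h$ and all its derivatives are $O(\rho^{-a+\epsilon})$ for every $\epsilon>0$. For such $h$ it is enough to check this bound on $[h]_j$.

The nonlinearity is handled by observing that every term of
\begin{align*}
({\bf u}\cdot\nabla){\bf u}=({\bf u}_h\cdot\nabla_h){\bf u}+v\,\partial_y{\bf u}
\end{align*}
contains either $\nabla_h{\bf u}$ or $v$. Setting $\gamma_j=[\nabla_h{\bf u}]_j+[v]_j$, we have $[{\bf f}]_l\le\epsilon_l\gamma_l+[{\bf F}]_l$, where $\epsilon_l\to0$ as $\rho_l\to\infty$. Suppose that, for a summable kernel $K\ge0$ and a positive decreasing weight $\mu_j=\mu(\rho_j)$,
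\begin{align}\label{conv}
\gamma_j\le\sum_lK_{j-l}[{\bf f}]_l,\quad\sum_lK_{j-l}\mu_l\le C\mu_j .
\end{align}
We claim that $\gamma_j=O(\mu_j)$; an argument of this kind is used for solitary waves in Ref.~\cite{bona}. For $\sigma>0$, the number $A_\sigma=\sup_j\gamma_j/(\mu_j+\sigma)$ is finite. Choose $R$, independent of $\sigma$, so large that the cells with $\rho_l>R$ contribute at most $A_\sigma(\mu_j+\sigma)/2$ to the first sum. In the other cells $[{\bf f}]_l\le C\mu_l/\mu(R)$, so they contribute at most $C_R\mu_j$. Thus $A_\sigma\le2C_R$, and the claim follows as $\sigma\to0$.

We can now prove (i), using the spatial spectrum as in Ref.~\cite{iooss}. The flux of the disturbance is independent of $x$ and hence zero. The stream function, defined by $u=\partial_y\psi$ and $v=-\partial_x\psi$, can therefore be chosen to vanish at both walls, and $\mathcal L\psi=\partial_yf_x-\partial_xf_y$. By \eqref{res}, the fields $\psi$, $v$, and $\partial_x{\bf u}$ all obey \eqref{cell}. Since $\rho$ is Lipschitz in $(x,t)$, \eqref{conv} holds with an exponential kernel and $\mu=e^{-\delta'\rho}$ for small $\delta'$. So $\gamma$, ${\bf f}$, and $\psi$ decay exponentially.

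In class (b), let $\xi=x-c_xt$ and consider the tail at $\xi\to+\infty$; the other one is analogous. The quadratic term ${\bf f}$ decays at every rate below $2s$, so its transform is analytic for $0\le\Im\alpha<2s$. By \eqref{coer} and the analytic Fredholm theorem, $\mathcal L^{-1}$ has only finitely many poles $(\alpha,n)$ in any strip $0\le\Im\alpha\le s_0<\pi/2$. Shift the contour of the inverse transform to a line slightly above $\Im\alpha=s$, leaving no poles between the two. This writes $\psi$ as a finite sum of residues plus a remainder that decays at a rate larger than $s$. By the definition of $s$, the residues with $\Im\alpha<s$ vanish and those with $\Im\alpha=s$ do not all vanish. This proves (i) and justifies the ansatz of Ref.~\cite{barnett}, where the MTSW at $Re=3802$ has $s=0.130$ and $s=0.0354$.

For doubly localized flows, the horizontal velocity must be recovered in each plane $y=\text{const}$ from
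\begin{align}\label{dbar}
(\partial_x+i\partial_z)W=g\equiv-\partial_yv+i\eta .
\end{align}
The right-hand sides of \eqref{ose} and \eqref{sqe} are horizontal divergences. Thus $v=\nabla_h\cdot{\bf V}$ and $g=\nabla_h\cdot{\bf G}$, where
\begin{align*}
{\bf V}&=\mathcal L^{-1}(\nabla_hf_y-\partial_y{\bf f}_h),\\
{\bf G}&=-\partial_y{\bf V}+i\,\mathcal S^{-1}(-f_z,\ f_x-U'v).
\end{align*}
By \eqref{res}, the symbols that map ${\bf f}$ to $v$ and ${\bf G}$ are $O(m^{-2})$. Hence $v$, ${\bf G}$, their horizontal gradients, and $g$ obey \eqref{cell}.

A compactly supported solution of \eqref{dbar} is given by the Cauchy transform
\begin{align*}
(\mathcal Cg)(\zeta)=\frac1{2\pi}\int\frac{g(\zeta')}{\zeta-\zeta'}\,d^2r'.
\end{align*}
Apply this to $\chi W$, where $\chi$ cuts off smoothly at a distance $L$ from cell $j$. The source is $\nabla_h\cdot(\chi{\bf G})$ plus terms of size $1/L$ supported at distances of order $L$, and the latter contribute $O(1/L)$ to $[\nabla_hW]_j$. Split $\chi{\bf G}$ smoothly into a part supported near the cell and a distant part. The near part is controlled by Plancherel's theorem, because $\nabla_h\mathcal C$ is bounded in $L^2$. For the distant part, integration by parts produces a kernel of size $|\zeta-\zeta'|^{-3}$. Letting $L\to\infty$ and using \eqref{cell}, we obtain the first inequality in \eqref{conv} with
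\begin{align*}
K_j=C(1+|j_h|)^{-3}e^{-\delta|j_t|/2}.
\end{align*}

The second inequality in \eqref{conv} holds with $\mu=\rho^{-3}$. Indeed, $(1+|j_h|)^{-3}$ is summable in the plane, and its convolution with itself is at most a constant times itself, since one of the two distances is at least half the total. The motion of ${\bf X}$ costs a factor $(1+|j_t-l_t|)^3$, which the exponential absorbs.

It follows that $\nabla_h{\bf u},v\prec\rho^{-3}$. Integrating along rays from infinity gives ${\bf u}\prec\rho^{-2}$. Then ${\bf f}\prec\rho^{-5}$, and \eqref{cell} yields $v,g\prec\rho^{-5}$. Liouville's theorem now gives $W=\mathcal Cg$. Moreover, $\int g\,d^2r=0$, because $W$ decays faster than $1/\rho$. Substituting
\begin{align*}
\frac1{\zeta-\zeta'}=\frac1\zeta+\frac{\zeta'}{\zeta^2}+\frac{\zeta'^2}{\zeta^2(\zeta-\zeta')}
\end{align*}
and noting that $\zeta^2g=O(\rho^{-3+\epsilon})$ has a Cauchy transform $O(\rho^{-1})$, we obtain the first part of \eqref{far} with $M=\int\zeta g\,d^2r$.

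For the second part, $\nabla_h\cdot{\bf u}_h=-\partial_yv$ implies that, outside the support of ${\bf F}$,
\begin{align}\label{source}
f_y\prec\rho^{-7},\quad\nabla_h\cdot{\bf f}_h+\mathrm{tr}\,(\nabla_h{\bf u}_h)^2\prec\rho^{-7}.
\end{align}
The right-hand side of \eqref{ose} is therefore $\prec\rho^{-6}$, and by \eqref{cell} so is $v$.

Next we compute $M$. The plane integrals of $g$, $\eta$, and $v$ vanish, so the origin of $\zeta$ can be held fixed in their first moments. Equation \eqref{nse} gives
\begin{align*}
\partial_y\mathcal Sg=(\partial_x+i\partial_z)\,\partial_y\big[f_x-if_z-U'v-(\partial_x-i\partial_z)p\big],
\end{align*}
where $\partial_yp=f_y-\mathcal Sv\prec\rho^{-5}$. Multiply by $\zeta$ and integrate over the plane. The right-hand side drops out because $(\partial_x+i\partial_z)\zeta=0$, and so do the horizontal derivatives on the left. Taking the same moment of \eqref{sqe} and setting $N=i\int\zeta\eta\,d^2r=M+\partial_y\int\zeta v\,d^2r$, we find
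\begin{align}\label{MN}
&\partial_y(\partial_t-\nu\partial_y^2)M=0,\qquad\int(M-N)\,dy=0,\nonumber\\
&(\partial_t-\nu\partial_y^2)N=\int\big[F_x+iF_z-\partial_y\big(v(u+iw)\big)\big]d^2r,
\end{align}
with $M=N=0$ at the walls. Thus $N$ solves a one-dimensional diffusion equation driven by the Reynolds stress, and $M$ is the profile of the unsteady pressure-driven flow that carries the same flux as $N$.

Now let ${\bf F}=0$. Whenever ${\bf u}=O(\rho^{-1-\epsilon})$, interpolation and \eqref{nse} give the same bound, with a smaller $\epsilon$, for the derivatives of ${\bf u}$ and for $\nabla p$. The pressure is then bounded up to a function of time, and the energy balance has no contribution from infinity:
\begin{align*}
\frac{d}{dt}\int\frac{|{\bf u}|^2}2d^3x=-\int U'uv\,d^3x-\nu\int|\nabla{\bf u}|^2d^3x .
\end{align*}
The energy is bounded, so averaging and using \eqref{ZS} gives
\begin{align}\label{energy}
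\Big\langle\int U'v(u+iw)\,d^3x\Big\rangle=-\nu(Z+iS).
\end{align}
Multiply the equation for $N$ by $U$, integrate over $y$, and average. Since $U$ vanishes at the walls and $U''=-2$, the left-hand side becomes $2\nu\int\langle N\rangle dy$, and the right-hand side becomes the quantity in \eqref{energy}. Hence $\int\langle M\rangle dy=-(Z+iS)/2$. By the first equation in \eqref{MN}, $\langle M\rangle$ is a multiple of $1-y^2$, so
\begin{align}\label{Mbar}
\langle M\rangle=-\tfrac38(1-y^2)(Z+iS).
\end{align}
This completes the proof of (ii).

Statement (iii) follows from the same balance, without inverting any operator. Let $\chi=\chi_0(|\zeta|/L)$ be a smooth nonincreasing cutoff, equal to 1 for $|\zeta|\le L$ and to 0 for $|\zeta|\ge2L$. The horizontal field ${\bf b}=-i(\partial_z,-\partial_x)(\chi\zeta)$ is divergence free and equals $(1,i)$ for $|\zeta|\le L$. Multiplying \eqref{nse} by $U{\bf b}$ and integrating over the channel eliminates the pressure:
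\begin{align*}
\frac d{dt}\int U{\bf b}\cdot{\bf u}_h+2\nu\int{\bf b}\cdot{\bf u}_h=\int U'v\,{\bf b}\cdot{\bf u}_h+\int{\bf q}\cdot{\bf u}_h,
\end{align*}
where
\begin{align*}
{\bf q}={}&\big[U^2\partial_x+\nu U\nabla_h^2+U({\bf u}_h-\dot{\bf X})\cdot\nabla_h\big]{\bf b}\\
&+\tfrac12U^2\nabla_hb_x .
\end{align*}
The last term in ${\bf q}$ comes from $UU'v$ by the continuity equation. Since ${\bf q}=O(1/L)$ is supported in $L\le|\zeta|\le2L$, its contribution is $O(L^{-\epsilon})$. Averaging and using \eqref{energy} therefore gives $\langle\int{\bf b}\cdot{\bf u}_h\rangle\to-(Z+iS)/2$ as $L\to\infty$.

On the other hand, $\int\nabla_h(\chi\zeta)\cdot{\bf u}_h=\int\chi\zeta\,\partial_yv=0$, and a direct calculation gives
\begin{align*}
\big({\bf b}-\nabla_h(\chi\zeta)\big)\cdot{\bf u}_h=-\chi'\,\frac{\zeta^2}{|\zeta|}\,W,
\end{align*}
where $\chi'$ is the radial derivative. Consequently
\begin{align}\label{ring}
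\lim_{L\to\infty}\int\frac{|\chi'|}{|\zeta|}\,\zeta^2\langle W\rangle\,d^3x=-\frac{Z+iS}2 .
\end{align}
The weight $|\chi'|/|\zeta|$ is supported in the annulus and has integral $4\pi$, which proves \eqref{lower}. Substituting \eqref{law} into \eqref{ring} also provides an independent check of the constant $3/(16\pi)$.

For a traveling wave of class (a) or (b), the wall-normal velocity can be found explicitly as well. In this case $M$ is equal to \eqref{Mbar}. Expanding $\partial_xW=\mathcal C\partial_xg$ to one more order, with $\int\zeta^2\partial_xg\,d^2r=-2M$, gives $\partial_xW+M/(\pi\zeta^3)\prec\rho^{-4}$ away from the core. Since $\mathrm{tr}\,(\nabla_h{\bf u}_h)^2-2|\partial_xW|^2\prec\rho^{-8}$, \eqref{source} shows that
\begin{align*}
\mathcal Lv-\frac{2\,\partial_y|M|^2}{\pi^2|\zeta|^6}\prec\rho^{-7}.
\end{align*}
On a field $\mathcal V(y)|\zeta|^{-6}$, the operator $\mathcal L$ acts as $-\nu\partial_y^4$ up to terms $\prec\rho^{-7}$. We solve $-\nu\mathcal V''''=2\partial_y|M|^2/\pi^2$ with $\mathcal V=\mathcal V'=0$ at the walls, cut this field off near the core, and apply \eqref{cell} to its difference from $v$. The result is
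\begin{align}\label{vtail}
v=\frac{3Re\,(Z^2+S^2)}{2240\pi^2}\,\frac{y(1-y^2)^2(5-y^2)}{|\zeta|^6}+O(\rho^{-7+\epsilon}).
\end{align}
So even the wall-normal velocity decays algebraically. Its tail is axisymmetric and directed from the midplane to the walls. Being odd in $y$, it does not appear in depth-averaged data.

The law \eqref{law} has a simple physical meaning. It is the far field of a point force in Stokes flow \cite{liron}, placed on the midplane, whose upstream component equals the rate $\nu Z$ at which the disturbance dissipates energy. The localized state acts as an obstacle: for $S=0$, the mean flow is slowed ahead of it and behind it and is accelerated on both sides. The drag and the dissipation coincide because $1-y^2$ is both the laminar profile and the weight with which a force drives a flux. The same coincidence is behind the known relation between skin friction and Reynolds stress in a homogeneous channel \cite{fukagata}. A spanwise uniform state can balance its drag by a step in the pressure, which requires no distant motion. A doubly localized state cannot, and the fluid has to flow around it.

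Our results apply to the symmetry class and Reynolds number of the doubly localized orbit of Ref.~\cite{zammert14}. That orbit has $Re=2180$, and its spanwise reflection symmetry gives $S=0$. In an unbounded channel, the coefficient of its mean $z^{-2}$ tail is fixed by $Z$ alone, and its exponential streamwise tails must eventually give way to $x^{-2}$. For class (c), \eqref{far} proves the dipolar form postulated for spots in Ref.~\cite{kashyap}, at every height and every $Re$.

The derivation of \eqref{far} and \eqref{MN} did not use the form of $U$. It therefore also covers plane Couette flow, which has no neutral modes at any $Re$ \cite{romanov}. If a Couette flow is invariant under the inversion ${\bf u}({\bf x})\to-{\bf u}(-{\bf x})$, then $M$ is odd in $y$. By \eqref{MN} it then solves the unforced diffusion equation, so it vanishes and ${\bf u}_h=O(\rho^{-3})$. This upper bound matches the exponent measured in Ref.~\cite{kashyap}.

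In summary, the description of tails by finitely many Orr-Sommerfeld modes is valid for spanwise uniform solutions, under the conditions in (i), but fails for every sustained doubly localized solution of channel flow. It is replaced by the dipole \eqref{law}, which contains no adjustable constant and no explicit dependence on $Re$, and which holds for chaotic states as well as periodic ones.

Some questions remain open. We have not proved that doubly localized solutions exist; this is known only numerically. Above $Re_c$, the pointwise expansion for sustained flows requires periodicity and nonresonance, although \eqref{lower} and \eqref{ring} do not. For a transient spot, $M$ may vanish at particular times. Finally, we have not estimated the distance at which the dipole overtakes the exponential tails, which sets the size of the domain needed to test \eqref{law} in a simulation.

\end{document}
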